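\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ub}{\boldsymbol{\beta}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Cassels' constant in large dimension]
{Badly approximable targets and the size of
Cassels' constant in large dimension}
\author{Claude}
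\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Khintchine and Cassels, each real $n\times m$ matrix $A$
admits a target $\ub\in\bR^n$ such that
$|\ux|^m\|A\ux-\ub\|^n\ge\Gamma$ for all non-zero integer points $\ux$,
with a constant $\Gamma>0$ depending only on $m$ and $n$.  Cassels raised
the problem of finding the best constant.  The known bounds for it differ
by a factor which grows faster than exponentially with the dimension.  We
show that it is equal to $3^{-m}2^{-n}$ up to a factor bounded by a
polynomial in $m+n$.  When finitely many exceptions $\ux$ are allowed, the
answer becomes $2^{-m-n}$, and we obtain the corresponding result for
arbitrary norms.  In particular, the constant of inhomogeneous simultaneous
approximation to $n$ numbers tends to $1/2$, while the previous lower bound
for it was of order $n^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}
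\label{sec:intro}

Let $m$ and $n$ be positive integers, let $d=m+n$, and let $A$ be a real
$n\times m$ matrix.  Inhomogeneous Diophantine approximation asks how
closely the points $A\ux$ with $\ux\in\bZ^m$ can approach a given target
$\ub\in\bR^n$ modulo $\bZ^n$.  Write $|\ux|$ for the maximum norm of $\ux$,
and $\|\uy\|$ for the distance in that norm from a point $\uy$ of $\bR^n$
to $\bZ^n$.  In 1926, A.~Y.~Khintchine \cite{Kh1926} discovered that, for
$m=n=1$, some target is always badly approximated, with a constant that
does not depend on $A$.  J.~W.~S.~Cassels
\cite[Chapter~V, Theorem~X]{Ca1957} proved this in all dimensions.  In other
words, the number
\[
 \Gamma_{m,n}
 =\inf_A\ \sup_{\ub\in\bR^n}\ \inf_{\ux\in\bZ^m\setminus\{0\}}
   |\ux|^m\,\|A\ux-\ub\|^n
\]
is positive.  The problem of finding its value goes back to \cite{Ca1957}
and is open even for $m=n=1$.  An analogue over function fields was solved by
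E.~Bank, E.~Nesharim and S.~H.~Pedersen \cite{BNP2017}, to whom we refer for
its history.

For a fixed matrix, the set of all badly approximable targets is by now well
understood.  It has full Hausdorff dimension \cite{BHKV2010} and is winning
for Schmidt's game \cite{ET2011,Mo2011}.  Much less is known about the
constant.  The best general estimates that we know of are
\begin{equation}
 \label{intro:eq:known}
 (8m)^{-m}(72n^2)^{-n}\le \Gamma_{m,n}\le 2^{-n},
\end{equation}
where the lower bound is due to Y.~Bugeaud and M.~Laurent \cite{BL2005} and
the upper bound is trivial.  They do not even tell whether the decay of
$\Gamma_{m,n}$ is exponential.  Our aim is to determine that decay.
All logarithms below are natural unless a base is indicated.

\begin{theorem}
 \label{intro:thm1}
For each real $n\times m$ matrix $A$, there exists $\ub\in\bR^n$ such that
\begin{equation}
 \label{intro:eq:main}
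 \big(2|\ux|+1\big)^m\,\big(2\|A\ux-\ub\|\big)^n
 \ge \frac{1}{3000\,d\log d}
 \quad
 (\ux\in\bZ^m).
\end{equation}
Moreover, we have
\begin{equation}
 \label{intro:eq:Gamma}
 \frac{1}{3000\,d\log d}
 \le 3^m2^n\,\Gamma_{m,n}
 \le 74\,(d\log d)^{8/5}.
\end{equation}
\end{theorem}

Thus $\log\Gamma_{m,n}=-m\log 3-n\log 2+O(\log d)$, uniformly in $m$ and
$n$.  This solves the asymptotic form of Cassels' problem.  We do not obtain
the exact value of $\Gamma_{m,n}$ for any pair $(m,n)$, nor the best powers
of $d$ in \eqref{intro:eq:Gamma}.

The number $3$ comes from the smallest points $\ux$, and it disappears when
these are disregarded.  The resulting problem makes sense for any pair of
norms.  By a \emph{convex body} we mean a compact convex set which is
symmetric about $0$ and has non-empty interior.  If $K$ is a convex body, we
write $|\ |_K$ for the norm with unit ball $K$, and $\vartheta(K)$ for the
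infimum of $\vol(K)/\det(\Lambda)$ over the lattices $\Lambda$ such that
$K+\Lambda$ is the whole space.  Given convex bodies $X$ of $\bR^m$ and $Y$
of $\bR^n$, we put
\[
 \Gamma^*(X,Y)
 =\inf_A\ \sup_{\ub\in\bR^n}\ \liminf_{\ux\in\bZ^m,\ |\ux|\to\infty}\
   |\ux|_X^m\,\min_{\up\in\bZ^n}|A\ux-\up-\ub|_Y^n.
\]

\begin{theorem}
 \label{intro:thm2}
For all convex bodies $X$ of $\bR^m$ and $Y$ of $\bR^n$, we have
\[
 \frac{1}{3000\,d\log d}
 \le \vol(X)\,\vol(Y)\,\Gamma^*(X,Y)
 \le \vartheta(X\times Y).
\]
\end{theorem}

For the maximum norms, the product of the volumes is $2^d$ and the upper
bound is $1$.  In general, O.~Ordentlich, O.~Regev and B.~Weiss
\cite{ORW2022} proved that $\vartheta(K)\le Cd^2$ for each convex body $K$
of $\bR^d$, with an absolute constant $C$.  So $\Gamma^*(X,Y)$ is determined
by the two volumes up to a polynomial factor, whatever the norms are.

The case $m=1$ is usually normalized differently, and may be stated with
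weights.  For a point $\uw=(w_1,\dots,w_n)$ with positive coordinates of sum
$1$, put
\[
 c(\uw)
 =\inf_{\boldsymbol{\theta}\in\bR^n}\ \sup_{\ub\in\bR^n}\
  \inf_{q\in\bZ\setminus\{0\}}\
  \max_{1\le j\le n}\ |q|^{w_j}\,\|q\theta_j-\beta_j\|.
\]
For equal weights, this number is $\Gamma_{1,n}^{1/n}$, and
\eqref{intro:eq:known} bounds it from below by a quantity of order $n^{-2}$.
For general weights, badly approximable targets exist in abundance
\cite{BM2017}, and the lack of estimates for the constant is pointed out in
\cite[\S1.1]{BNP2017}.

\begin{theorem}
 \label{intro:thm3}
Let $N=\max\{2,1/w_1,\dots,1/w_n\}$.  Then we have
\[
 \frac12\,\big(10^5N\log N\big)^{-1/n}\le c(\uw)\le\frac12.
\]
In particular, $c(1/n,\dots,1/n)=1/2-O((\log n)/n)$ as $n\to\infty$.
\end{theorem}

The proofs in \cite{Ca1957} and \cite{BL2005} separate the target from the
points $A\ux$ by one linear form at a time, supplied by a good approximation
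to the transpose of $A$.  This costs a power of the dimension in each
coordinate.  We use no transference.  Instead, we work in the torus
$\bR^d/\Lambda$ attached to an arbitrary lattice $\Lambda$ of
$\bR^d=\bR^m\times\bR^n$, and we look for a point that escapes from a
two-parameter family of convex bodies of the following kind.

\begin{definition}
 \label{def:scale}
Let $N\ge2$ be a real number.  An \emph{$N$-scale} in $\bR^m$ is a sequence
$(X_a)_{a\in\bZ}$ of convex bodies of $\bR^m$ such that
$e^{1/N}X_a\subseteq X_{a+1}$ for each $a\in\bZ$.  Given $N$-scales $(X_a)$
in $\bR^m$ and $(Y_b)$ in $\bR^n$, the products
\[
 K(a,b)=X_a\times Y_b
 \quad
 (a,b\in\bZ)
\]
are called the associated \emph{boxes}.
\end{definition}

Our three lower bounds require a point of the torus which avoids the boxes of
small volume.  It is easier to do more, and to avoid all boxes whose
\emph{image in the torus} has small measure.  The corresponding pairs $(a,b)$
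lie under a staircase, as in Figure~\ref{fig}, and only the corners of the
staircase matter.  Take two corners with many others between them.  The
product of the larger of their first factors by the larger of their second
factors lies far above the staircase.  So it covers the torus, and it still
does after a substantial contraction.  From this we deduce that the two
corners impose nearly independent conditions, by an argument akin to that of
E.~Hopf for geodesic flows: one condition is almost invariant under
translations along $\bR^m$, the other along $\bR^n$.  Nothing has to be known
about the successive minima of $\Lambda$.  We then treat the corners one at a
time, by the induction used in the local lemma of P.~Erd\H{o}s and
L.~Lov\'asz \cite{EL1975}, in the one-sided form that Y.~Peres and W.~Schlag
\cite{PS2010} applied to lacunary sequences.

\begin{figure}[ht]
 \begin{tikzpicture}[scale=0.5]
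  \fill[gray!20] (0,0)--(0,9)--(1,9)--(1,8)--(2,8)--(2,5)--(3,5)--(3,4)
    --(7,4)--(7,3)--(8,3)--(8,2)--(12,2)--(12,1)--(13,1)--(13,0)--cycle;
  \draw[thick] (0,9)--(1,9)--(1,8)--(2,8)--(2,5)--(3,5)--(3,4)
    --(7,4)--(7,3)--(8,3)--(8,2)--(12,2)--(12,1)--(13,1)--(13,0);
  \draw[->] (0,0)--(16,0) node[below] {$a$};
  \draw[->] (0,0)--(0,10.5) node[left] {$b$};
  \foreach \x/\y in {1/9,2/8,3/5,7/4,8/3,12/2,13/1}
    \fill (\x,\y) circle (0.16);
  \draw[dashed] (2,8)--(12,8)--(12,2);
  \draw[fill=white] (12,8) circle (0.18);
  \draw (2,8) node[above right] {$(a_i,b_i)$};
  \draw (12,2) node[above right] {$(a_j,b_j)$};
  \draw (12,8) node[above right] {$(a_j,b_i)$};
 \end{tikzpicture}
 \caption{Boxes with a small image in the torus correspond to the shaded
 region.  When $j-i$ is large, the box $K(a_j,b_i)$ covers the torus.}
 \label{fig}
\end{figure}

%
%

\section{Convex bodies which cover a torus}
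\label{sec:cover}

Let $\Lambda$ be a lattice of $\bR^d$.  We denote by $T$ the torus
$\bR^d/\Lambda$, by $\pi\colon\bR^d\to T$ the quotient map, and by $\mu$ the
Haar measure of $T$ with total mass $1$.  Functions on $T$ are identified
with $\Lambda$-periodic functions on $\bR^d$.  For a convex body $K$ of
$\bR^d$, we put
\[
 \delta(K)=\mu(\pi(K)).
\]
This number increases with $K$ and satisfies
\begin{equation}
 \label{cover:eq:vol}
 0<\delta(K)\le \vol(K)/\det(\Lambda).
\end{equation}
Our first lemma follows from Kneser's inequality for sum sets \cite{Kn1956},
but a direct proof is just as short.

\begin{lemma}
 \label{lem:cover}
Let $K$ be a convex body of $\bR^d$ and suppose that $\delta(K)\ge\eta>0$.
Then we have $(2/\eta)K+\Lambda=\bR^d$.
\end{lemma}

\begin{proof}
We measure distances with the norm $|\ |_K$.  Let $\rho$ be the largest
distance from a point of $\bR^d$ to $\Lambda$.  After a translation by an
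element of $\Lambda$, it is achieved at a point $\rho\uu$ with $|\uu|_K=1$.
By the triangle inequality, the distance from $t\uu$ to $\Lambda$ is at least
$t$ for each $t\in[0,\rho]$.  So, if $K^\circ$ stands for the interior of
$K$, the sets
\[
 \pi(2i\uu+K^\circ)
 \quad
 (i=0,1,\dots,\lfloor\rho/2\rfloor)
\]
are pairwise disjoint.  There are more than $\rho/2$ of them, and each has
measure $\delta(K)\ge\eta$.  Hence $\rho<2/\eta$.
\end{proof}

The next lemma turns a covering by a product into a correlation estimate.

\begin{lemma}
 \label{lem:decouple}
Let $X$ and $Y$ be convex bodies of $\bR^m$ and $\bR^n$ with
$(X\times Y)+\Lambda=\bR^d$.  Let $E$ and $E'$ be Borel subsets of $T$, let
$f\colon T\to[0,1]$ be a Borel function, and let $\epsilon\ge0$.  Suppose
that
\begin{itemize}
 \item[1)] $E+\pi(\ux,0)\subseteq E'$ for each $\ux\in X$,
 \item[2)] $\int_T|f(\uz+(0,\uy))-f(\uz)|\,d\mu(\uz)\le\epsilon$
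   for each $\uy\in Y$.
\end{itemize}
Then we have
\[
 \int_E f\,d\mu\le \epsilon+\mu(E')\int_T f\,d\mu.
\]
\end{lemma}

\begin{proof}
Let $(\ux,\uy)\in X\times Y$.  Using first 2), and then 1) with $-\ux$ in
place of $\ux$, we get
\[
 \int_E f\,d\mu
 \le \epsilon+\int_E f(\uz+(0,\uy))\,d\mu(\uz)
 \le \epsilon+\int_{E'} f(\uz+(\ux,\uy))\,d\mu(\uz).
\]
As $\pi(X\times Y)=T$, this means that
\[
 \int_E f\,d\mu\le \epsilon+\int_{E'} f(\uz+\uu)\,d\mu(\uz)
\]
for every $\uu\in T$.  It remains to integrate with respect to $\uu$.
\end{proof}

For the upper bound in Theorem \ref{intro:thm1}, we also need an economical
covering of the standard torus $\bT^n=\bR^n/\bZ^n$ by cubes.  We obtain it
by adapting the averaging argument of C.~A.~Rogers \cite{Ro1959}.

\begin{lemma}
 \label{lem:ternary}
Let $r,\ell\ge0$ be integers with $4^{2^\ell}>3^rn^n$, and let $t=r+\ell+1$.
There exist $\uv_1,\dots,\uv_t\in\bR^n$ such that, for each $\ub\in\bR^n$,
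the inequality
\[
 \big(2\|x_1\uv_1+\cdots+x_t\uv_t-\ub\|\big)^n\le e\,3^{-r}
\]
has a solution with $x_1,\dots,x_t\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
Let $E$ be a compact subset of $\bT^n$ with measure $p>0$.  If $\uz$ and
$\uv$ are independent uniformly distributed points of $\bT^n$, then $\uz$,
$\uz+\uv$ and $\uz-\uv$ are uniformly distributed and pairwise independent,
because a surjective endomorphism of $\bT^n\times\bT^n$ preserves the Haar
measure.  The number $Z$ of those three points which lie in $E$ thus has mean
$3p$ and mean square $3p+6p^2$.  By the Cauchy--Schwarz inequality, it is
non-zero with probability at least $3p/(1+2p)$.  Moreover, it is zero with
probability at most $(1-p)^2$.  Consequently, we may choose $\uv$ so that the
measure $p'$ of $E+\{-\uv,0,\uv\}$ satisfies whichever we please of the
inequalities
\begin{equation}
 \label{lem:ternary:eq}
 \frac{1}{p'}-1\le\frac13\Big(\frac1p-1\Big)
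 \et
 1-p'\le(1-p)^2.
\end{equation}

Put $\rho=3^{-r/n}$, and start with the image in $\bT^n$ of the cube
$[-\rho/2,\rho/2]^n$, whose measure is $3^{-r}$.  Choosing
$\uv_1,\dots,\uv_{r+1}$ successively according to the first inequality in
\eqref{lem:ternary:eq}, we reach a set of measure at least $3/4$.  Choosing
$\ell$ further points according to the second, we reach a set whose
complement has measure at most $4^{-2^\ell}<(\rho/n)^n$.  This last set meets
the cube of side $\rho/n$ centered at any given point $\ub$.  So there are
$x_1,\dots,x_t\in\{-1,0,1\}$ with
\[
 2\|x_1\uv_1+\cdots+x_t\uv_t-\ub\|\le(1+1/n)\rho,
\]
and the conclusion follows from $(1+1/n)^n\le e$.
\end{proof}

%
%

\section{A recursive construction of a point outside the small boxes}
\label{sec:construction}

We keep the notation of Section \ref{sec:cover}.  We fix a real number
$N\ge2$ and $N$-scales $(X_a)$ in $\bR^m$ and $(Y_b)$ in $\bR^n$, with
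associated boxes $K(a,b)$.  Put
\begin{equation}
 \label{con:eq:param}
 \eta=\frac{1}{400N\log N},
 \quad
 k=\lceil26N\log N\rceil+2,
 \quad
 \sigma=\frac{2}{\eta}\,e^{-(k-2)/N}.
\end{equation}
Since $(\log N)^2\le N$, we have
$e^{(k-2)/N}\ge N^{26}\ge2^{21}N^5\ge8N^2/\eta^2$.  We also have
$2k+1\le52N\log N+7\le58N\log N$.  Therefore these parameters satisfy
\begin{equation}
 \label{con:eq:ineq}
 k\ge N,
 \quad
 4N^2\sigma\le\eta
 \et
 2e\eta\le\frac{1}{2k+1}\le1-e^{-1/(2k)}.
\end{equation}
We say that a pair $(a,b)\in\bZ^2$ is \emph{small} if
\[
 \delta\big(K(a+1,b+1)\big)\le\eta.
\]

Fix for the moment a positive integer $R$, and consider the small pairs in
the square $[-R,R]^2$.  Let $(a_1,b_1),\dots,(a_s,b_s)$ be those among them
which are maximal for the componentwise order.  No two of these are
comparable, so we may number them in such a way that
\begin{equation}
 \label{con:eq:stairs}
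 a_j-a_i\ge j-i
 \et
 b_i-b_j\ge j-i
 \quad
 (1\le i\le j\le s).
\end{equation}
We replace the indicator function of each set $\pi(K(a_i,b_i))$ by a function
which is Lipschitz along $\bR^n$.  Let $\psi\colon[0,\infty)\to[0,1]$ be
equal to $1$ on $[0,1]$, equal to $0$ on $[1+1/N,\infty)$, and affine on
$[1,1+1/N]$.  For $i=1,\dots,s$, define a Borel function
$\varphi_i\colon T\to[0,1]$ by
\[
 \varphi_i(\uz)
 =\sup_{(\ux,\uy)\in\uz+\Lambda}
   \mathbf{1}_{X_{a_i}}(\ux)\,\psi\big(|\uy|_{Y_{b_i}}\big).
\]
It is equal to $1$ on $\pi(K(a_i,b_i))$.  As $1+1/N\le e^{1/N}$, it vanishes
outside of the set
\[
 E_i:=\pi\big(K(a_i,b_i+1)\big).
\]
Since $\psi$ is $N$-Lipschitz, it also satisfies
\begin{equation}
 \label{con:eq:lip}
 |\varphi_i(\uz+(0,\uy))-\varphi_i(\uz)|\le N|\uy|_{Y_{b_i}}
 \quad
 (\uz\in\bR^d,\ \uy\in\bR^n).
\end{equation}
Finally, put $f_j=1$ for each integer $j\le0$, define recursively
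\[
 f_j=(1-\varphi_j)f_{j-1}
 \quad
 (1\le j\le s),
\]
and write $P_j=\int_Tf_j\,d\mu$ for each $j\le s$.  The main step is to show
that little mass is lost at each stage.

\begin{lemma}
 \label{lem:step}
We have $P_j\ge e^{-1/(2k)}P_{j-1}$ for each integer $j\le s$.
\end{lemma}

\begin{proof}
This is clear if $j\le0$.  Suppose that $1\le j\le s$ and that the inequality
holds for all smaller indices, so that
\begin{equation}
 \label{lem:step:eq1}
 P_i\le e^{(i'-i)/(2k)}P_{i'}
 \quad
 (i\le i'\le j-1).
\end{equation}
Put $h=j-2k$.  We claim that
\begin{equation}
 \label{lem:step:eq2}
 \int_{E_j}f_h\,d\mu\le2\eta P_h.
\end{equation}
Granting this, and using $f_{j-1}\le f_h$, \eqref{lem:step:eq1} and
\eqref{con:eq:ineq}, we obtain
\[
 P_{j-1}-P_j
 =\int_T\varphi_jf_{j-1}\,d\mu
 \le\int_{E_j}f_h\,d\mu
 \le2e\eta P_{j-1}
 \le\big(1-e^{-1/(2k)}\big)P_{j-1},
\]
which completes the induction.

We turn to the claim.  The set $E_j$ is contained in
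$E':=\pi(K(a_j+1,b_j+1))$, and $\mu(E')\le\eta$ because $(a_j,b_j)$ is small.
This proves \eqref{lem:step:eq2} when $h\le0$.  Suppose now that $h\ge1$, and
consider the middle index $g=j-k=h+k$.  As $a_g<a_j\le R$, the pair
$(a_g+1,b_g)$ lies in $[-R,R]^2$.  By the maximality of $(a_g,b_g)$, it is not
small, which means that $\delta(K(a_g+2,b_g+1))>\eta$.  So, by Lemma
\ref{lem:cover}, the convex bodies
\[
 X=(2/\eta)X_{a_g+2}
 \et
 Y=(2/\eta)Y_{b_g+1}
\]
satisfy $(X\times Y)+\Lambda=\bR^d$.  On the other hand,
\eqref{con:eq:stairs} gives $a_j-(a_g+2)\ge k-2$ and
$b_i-(b_g+1)\ge(k-2)+(h-i)$ for $i=1,\dots,h$.  By Definition
\ref{def:scale} and the choice of $\sigma$, it follows that
\begin{equation}
 \label{lem:step:eq3}
 X\subseteq\sigma X_{a_j}
 \et
 Y\subseteq\sigma e^{-(h-i)/N}Y_{b_i}
 \quad
 (1\le i\le h).
\end{equation}

We apply Lemma \ref{lem:decouple} to the sets $E_j$ and $E'$ and to the
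function $f_h$.  Its condition 1) holds because $\sigma\le1/N$ and so
$X_{a_j}+X\subseteq(1+\sigma)X_{a_j}\subseteq X_{a_j+1}$.  To check the
condition 2), fix $\uy\in Y$.  Changing the factors of
$f_h=(1-\varphi_1)\cdots(1-\varphi_h)$ one at a time, starting with the last,
and recalling that they take values in $[0,1]$, we find that
\[
 |f_h(\uz+(0,\uy))-f_h(\uz)|
 \le\sum_{i=1}^hf_{i-1}(\uz)\,|\varphi_i(\uz+(0,\uy))-\varphi_i(\uz)|.
\]
By \eqref{con:eq:lip} and \eqref{lem:step:eq3}, the integral of the right-hand
side over $T$ is at most
\[
 \epsilon:=N\sigma\sum_{i=1}^he^{-(h-i)/N}P_{i-1}.
\]
Since $k\ge N$, the estimate \eqref{lem:step:eq1} yields
$P_{i-1}\le e^{(h-i+1)/(2N)}P_h$, and so
\[
 \epsilon
 \le N\sigma P_h\sum_{t=0}^\infty e^{(1-t)/(2N)}
 =N\sigma P_h\,\frac{e^{1/N}}{e^{1/(2N)}-1}
 \le4N^2\sigma P_h
 \le\eta P_h.
\]
Lemma \ref{lem:decouple} now bounds the integral in \eqref{lem:step:eq2} by
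$\epsilon+\mu(E')P_h\le2\eta P_h$, as claimed.
\end{proof}

\begin{proposition}
 \label{prop}
Let $\Lambda$ be a lattice of $\bR^d$, let $N\ge2$, and let $K(a,b)$ be the
boxes associated with $N$-scales in $\bR^m$ and $\bR^n$.  There exists a
point $\uz\in\bR^d$ such that $\uz+\Lambda$ is disjoint from the interior of
$K(a,b)$ for each pair $(a,b)\in\bZ^2$ with
\[
 \delta\big(K(a+1,b+1)\big)\le\frac{1}{400N\log N}.
\]
\end{proposition}

\begin{proof}
For each positive integer $R$, let $F_R$ denote the complement in $T$ of the
union of the open sets $\pi(K(a,b)^\circ)$, where $(a,b)$ runs through the
small pairs in $[-R,R]^2$.  With the above notation, Lemma \ref{lem:step}
gives $P_s>0$.  So $f_s$ is non-zero at some point of $T$.  That point lies
in none of the sets $\pi(K(a_i,b_i))$.  As the box attached to any small pair
in $[-R,R]^2$ is contained in one of the boxes $K(a_i,b_i)$, it belongs to
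$F_R$.  Thus $(F_R)_{R\ge1}$ is a decreasing sequence of non-empty compact
sets, and we may take for $\uz$ a lift of any point of their intersection.
\end{proof}

Specializing to homothetic convex bodies, we get a lower bound for the
inhomogeneous minimum of a product of two norms.  For Euclidean norms with
$m,n\le2$, bounds of this type are the classical theorems of H.~Davenport
\cite{Da1951} and Cassels \cite{Ca1952} which limit the discriminants of the
norm-Euclidean fields of unit rank one.

\begin{corollary}
 \label{cor}
Let $\Lambda$ be a lattice of $\bR^d$, and let $X$ and $Y$ be convex bodies
of $\bR^m$ and $\bR^n$.  There exists a point $\uz\in\bR^d$ such that
\[
 \vol(X)\,\vol(Y)\,|\ux|_X^m\,|\uy|_Y^n
 \ge\frac{\det(\Lambda)}{3000\,d\log d}
 \quad
 \big((\ux,\uy)\in\uz+\Lambda\big).
\]
\end{corollary}

\begin{proof}
Let $\uz$ be the point provided by the proposition for $N=d$, $X_a=e^{a/d}X$
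and $Y_b=e^{b/d}Y$.  Suppose that the inequality fails at a point
$(\ux,\uy)$ of $\uz+\Lambda$.  As $400e^2<3000$, there are real numbers
$u>|\ux|_X$ and $v>|\uy|_Y$ with
\[
 \vol(X)\,\vol(Y)\,u^mv^n\le e^{-2}\eta\det(\Lambda).
\]
Put $a=\lceil d\log u\rceil$ and $b=\lceil d\log v\rceil$.  Then $(\ux,\uy)$
is an interior point of $K(a,b)$, while $K(a+1,b+1)$ is contained in
$e^{2/d}(uX\times vY)$ and so has volume at most $\eta\det(\Lambda)$.  By
\eqref{cover:eq:vol}, this contradicts the choice of $\uz$.
\end{proof}

%
%

\section{Proofs of the theorems}
\label{sec:proofs}

To a real $n\times m$ matrix $A$, we attach the lattice
\[
 \Lambda_A=\{(\ux,A\ux-\up)\,;\,\ux\in\bZ^m,\ \up\in\bZ^n\}
\]
of determinant $1$.  Each of its translates contains a point $(\ux_0,-\ub)$
with $|\ux_0|\le1/2$, and then consists of the points
\begin{equation}
 \label{proofs:eq:grid}
 (\ux+\ux_0,\ A\ux-\up-\ub)
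 \quad
 (\ux\in\bZ^m,\ \up\in\bZ^n).
\end{equation}
For the upper bound in Theorem \ref{intro:thm2}, we follow S.~G.~Dani
\cite{Dani1985} and let the maps
\[
 g_t(\ux,\uy)=(e^{-t/m}\ux,\,e^{t/n}\uy)
 \quad
 (t\in\bR)
\]
act on the space of lattices of determinant $1$.  We need the following
standard fact.

\begin{lemma}
 \label{lem:dense}
There exists a real $n\times m$ matrix $A$ such that each lattice of
determinant $1$ is a limit point of $g_t\Lambda_A$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By Moore's theorem \cite{Moore1966}, the flow $(g_t)$ is ergodic on
$\mathrm{SL}_d(\bR)/\mathrm{SL}_d(\bZ)$.  So, for almost every
$M\in\mathrm{SL}_d(\bR)$, each lattice of determinant $1$ is a limit point of
$g_tM\bZ^d$ as $t\to\infty$.  Almost every $M$ also factors as
\[
 M=U\begin{pmatrix}I_m&0\\A&I_n\end{pmatrix}
 \quad\text{with}\quad
 U=\begin{pmatrix}B&C\\0&D\end{pmatrix}.
\]
Choose $M$ with both properties.  Then
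$g_t\Lambda_A=(g_tUg_{-t})^{-1}g_tM\bZ^d$, and the conclusion follows because
$g_tUg_{-t}$ converges in $\mathrm{SL}_d(\bR)$ as $t\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{intro:thm1}}]
Apply Corollary \ref{cor} to $\Lambda_A$ with $X=[-1,1]^m$ and $Y=[-1,1]^n$,
and write the resulting translate in the form \eqref{proofs:eq:grid}.  This
gives
\[
 \big(2|\ux+\ux_0|\big)^m\big(2\|A\ux-\ub\|\big)^n
 \ge\frac{1}{3000\,d\log d}
 \quad
 (\ux\in\bZ^m).
\]
As $2|\ux+\ux_0|\le2|\ux|+1$, we obtain \eqref{intro:eq:main}.  The lower
bound in \eqref{intro:eq:Gamma} follows since $2|\ux|+1\le3|\ux|$ for each
non-zero $\ux\in\bZ^m$.

For the upper bound, put $\ell=\lceil\log_2(d\log d)\rceil\ge1$ and
$r=m-\ell-2$.  We claim that $2^n\Gamma_{m,n}\le e\,3^{-r}$.  If $r<0$, this
is weaker than the trivial bound $2^n\Gamma_{m,n}\le1$.  If $r\ge0$, then
$d\ge3$ and so $3^rn^n\le d^d<4^{2^\ell}$.  Let $A$ be the matrix whose first
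$m-1=r+\ell+1$ columns are the points given by Lemma \ref{lem:ternary} and
whose last column is zero.  For each $\ub\in\bR^n$, there is a point
$\ux\in\{-1,0,1\}^m$ with last coordinate $1$ such that
$(2\|A\ux-\ub\|)^n\le e\,3^{-r}$.  Since $|\ux|=1$, this proves the claim.  We
conclude that
\[
 3^m2^n\,\Gamma_{m,n}
 \le e\,3^{\ell+2}
 \le27e\,(d\log d)^{\log_23}
 \le74\,(d\log d)^{8/5}.
 \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{intro:thm2}}]
The lower bound follows from Corollary \ref{cor} and \eqref{proofs:eq:grid},
because $|\ux+\ux_0|_X/|\ux|_X$ tends to $1$ as $|\ux|\to\infty$.

Let $A$ be as in Lemma \ref{lem:dense}, and let $\lambda>0$ be such that
$K:=\lambda(X\times Y)$ has volume greater than $\vartheta(X\times Y)$.  It
suffices to show that, for each $\ub\in\bR^n$, we have
\begin{equation}
 \label{proofs:eq:liminf}
 \liminf_{|\ux|\to\infty}\
 |\ux|_X^m\min_{\up\in\bZ^n}|A\ux-\up-\ub|_Y^n\le\lambda^d.
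\end{equation}
By the choice of $\lambda$, there are a lattice $\Lambda_0$ of determinant $1$
and a positive number $\kappa<1$ with $\kappa K+\Lambda_0=\bR^d$.  Then
$K+\Lambda=\bR^d$ for each lattice $\Lambda$ close enough to $\Lambda_0$.
Hence there are arbitrarily large values of $t$ for which
$g_{-t}K+\Lambda_A=\bR^d$.  For each of them, the point $(0,\ub)$ belongs to
this sum, and so the system
\begin{equation}
 \label{proofs:eq:system}
 |\ux|_X\le\lambda e^{t/m},
 \quad
 |A\ux-\up-\ub|_Y\le\lambda e^{-t/n}
\end{equation}
has a solution $(\ux,\up)\in\bZ^m\times\bZ^n$.  If $\ub\notin A\bZ^m+\bZ^n$,
these solutions involve infinitely many distinct points $\ux$, and
\eqref{proofs:eq:liminf} follows.

If $\ub\in A\bZ^m+\bZ^n$, a translation of the variable $\ux$ reduces
\eqref{proofs:eq:liminf} to the case $\ub=0$.  The lattices of determinant $1$
which have a non-zero point in the interior of $K$ form a non-empty open set.
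So, for $\ub=0$, the system \eqref{proofs:eq:system} has a non-zero solution
for arbitrarily large values of $t$.  Such a solution has $A\ux\neq\up$, for
otherwise the shortest non-zero vectors of $g_t\Lambda_A$ would tend to $0$
as $t\to\infty$, against the choice of $A$.  Again, infinitely many points
$\ux$ occur, and \eqref{proofs:eq:liminf} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{intro:thm3}}]
Taking $q=1$ shows that $c(\uw)\le1/2$.  For the lower bound, define $c>0$ by
$(2c)^n=(10^5N\log N)^{-1}$, and view a given point
$\boldsymbol{\theta}\in\bR^n$ as an $n\times1$ matrix $A$.  Since
$w_j\ge1/N$ for each $j$, the convex bodies
\[
 X_a=[-e^a,e^a]
 \et
 Y_b=\prod_{j=1}^n\,[-ce^{bw_j},\,ce^{bw_j}]
\]
form $N$-scales.  Apply Proposition \ref{prop} to them and to $\Lambda_A$, and
write the resulting translate in the form \eqref{proofs:eq:grid}.  Suppose
that a non-zero integer $q$ satisfies $|q|^{w_j}\|q\theta_j-\beta_j\|<c$ for
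$j=1,\dots,n$.  Put $a=\lceil\log(2|q|)\rceil$ and $b=\lceil-\log|q|\rceil$.
As $|q|+1/2<e^a$, the translate has a point in the interior of $K(a,b)$.  This
is impossible because
\[
 \vol\big(K(a+1,b+1)\big)
 =2e^{a+b+2}(2c)^n
 \le4e^4(2c)^n
 \le\frac{1}{400N\log N}.
\]
Thus no such integer $q$ exists, and so $c(\uw)\ge c$.
\end{proof}

\end{document}
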